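\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Alexander polynomials of twisted torus links]{Multivariable Alexander polynomials of twisted torus links via dilations of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K10, 57K14}
\keywords{Twisted torus link, Alexander polynomial, Burau representation, affine representation}

\begin{document}

\begin{abstract}
Let $C$ be an unknot around $r$ adjacent strands of the torus link $T(p,q)$, and let $T(p,q;r,s)$ be the result of giving those strands $s$ full twists. Bryant found closed formulas for the multivariable Alexander polynomials of $T(p,q)\cup C$ and $T(p,q;r,s)$. We give a short proof of both. A braid acts on tuples of points in an affine line, and up to translation each of the two relevant braids acts as the same weighted cyclic shift. One lemma of linear algebra then yields the two formulas. The proof needs no new group presentation, no braid axis, no Torres condition, and no Dehn surgery.
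\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p\ge2$, $q\ge1$, $1\le r\le p$, and $s$ be integers. In the braid group $B_p$ put $\delta=\sigma_1\cdots\sigma_{p-1}$ and $\theta_r=(\sigma_1\cdots\sigma_{r-1})^r$. Closing braids gives the torus link and the \emph{twisted torus link},
\[
T(p,q)=\widehat{\delta^q},\qquad T(p,q;r,s)=\widehat{\delta^q\theta_r^{\,s}}.
\]
The \emph{augmented link} $T(p,q)\cup C$ has, in place of the twists, an unknot $C$ around the first $r$ strands.

Twisted torus knots go back to Dean~\cite{Dean}. Their Alexander polynomials were found by Morton~\cite{MortonTwists} for $r=2$, and by Adnan and Park~\cite{AdnanPark,AdnanPark2} for general $r$, by way of a genus-two Heegaard splitting. Bryant~\cite{Bryant} then obtained a formula for any number of components. His proof has four stages. He adjoins the braid axis $A$ and presents the group of $T(p,q)\cup A\cup C$ using van Kampen's theorem and an HNN extension. He differentiates the relators and evaluates a bordered determinant. He removes $A$ by the Torres condition~\cite{Torres}. Finally, he fills $C$ by a surgery relation of Silver and Williams~\cite{SilverWilliams}.

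In this paper we read Bryant's formulas directly from the Burau matrix. Send each meridian to a dilation of a line, so that a braid moves the centers of the dilations. Then $\delta^q$ shifts the centers cyclically, rescales them, and translates them all by a common amount. Passing through $C$, or through the twists, rescales the first $r$ centers about a point, which we take as the origin. The common translation never has to be computed, because a linear form records its effect on the determinant (Lemma~\ref{lem:key}). We quote only Artin's presentation of the group of a closed braid and the expression of the Alexander polynomial as a minor of the Alexander matrix.

The weighted shift $M$ below, its relation to $\delta^q$, and the sum around its cycles are taken from~\cite{Bryant}, and we rederive them. Our contribution is the direct passage from $M$ to the two links. Representing link groups by dilations is an idea of Burde~\cite{Burde} and de Rham~\cite{deRham}. The braid action on such representations, including that of the cyclic braid, is described by Cousin and Moussard~\cite[\S2.2]{CousinMoussard}. Treating an unknotted component as an extra strand is a standard device; see for example~\cite{GabrovsekHorvat}.

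\subsection*{Notation}
We follow~\cite{Bryant}. Write $g=\gcd(p,q)$, $p=gp'$, and $q=gq'$. The orbits of $j\mapsto j+q$ on $\mathbb Z/p$ are the residue classes mod $g$. So $T(p,q)$ and $T(p,q;r,s)$ each have $g$ components $L_0,\dots,L_{g-1}$, and we number them so that strand $j$ belongs to $L_{c(j)}$, where $c(j)=(j-1)\bmod g$. Their variables are $\bu=(u_0,\dots,u_{g-1})$, and $C$ has the variable $v$. Among the first $r$ strands, let $\lambda_c$ be the number that belong to $L_c$. Put
\[
U=u_0\cdots u_{g-1},\qquad G_i=u_{c(1)}\cdots u_{c(i)},\qquad V=G_r,\qquad \mu_c=U^{p'q'}v^{\lambda_c},
\]
with $G_0=1$, and
\begin{gather*}
N_i(k)=\#\{\,1\le m\le k:\ (mq+i)\bmod p<r\,\},\\
S_c(\bu,v)=\sum_{k=0}^{p'-1}\ \sum_{\substack{0\le i<r\\ i\equiv c\ (\mathrm{mod}\ g)}}U^{kq'}G_i\,v^{N_i(k)}.
\end{gather*}
The numerator common to all the formulas is
\[
\Phi(\bu,v)=\sum_{c=0}^{g-1}(1-u_c)\,S_c(\bu,v)\prod_{c'\ne c}(1-\mu_{c'}).
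\]
The symbol $\doteq$ means equality up to a sign and a Laurent monomial.

\subsection*{Main results}
We prove the three formulas of~\cite{Bryant}, for all parameters in the range above. The first concerns the augmented link.

\begin{theorem}[Bryant]\label{thm:A}
If $C$ carries the orientation for which $\lk(L_c,C)=\lambda_c$, then
\[
\Delta_{T(p,q)\cup C}(\bu,v)\doteq\frac{\Phi(\bu,v)}{U^{p'}-1}.
\]
For $g=1$ this reads
\[
\Delta_{T(p,q)\cup C}(u,v)\doteq\frac{1-u}{1-u^p}\sum_{k=0}^{p-1}\sum_{i=0}^{r-1}u^{kq+i}v^{N_i(k)}.
\]
\end{theorem}

The other two concern twisted torus links and knots. Our proof of them is independent of Theorem~\ref{thm:A}.

\begin{theorem}[Bryant]\label{thm:links}
If $g\ge2$ and $s$ is any integer, then
\[
\Delta_{T(p,q;r,s)}(\bu)\doteq\frac{\Phi(\bu,V^s)}{(U^{p'}-1)(V-1)}.
\]
\end{theorem}

\begin{theorem}[Bryant]\label{thm:knots}
If $g=1$ and $s$ is any integer, then
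\[
\Delta_{T(p,q;r,s)}(t)\doteq\frac{(1-t)^2}{(1-t^p)(1-t^r)}\sum_{k=0}^{p-1}\sum_{i=0}^{r-1}t^{kq+i+rsN_i(k)}.
\]
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:prelim} recalls classical facts about braids and the Burau matrix in the language of dilations. Section~\ref{sec:shift} contains the one computation of the paper. We apply it to the augmented link in Section~\ref{sec:aug} and to twisted torus links in Section~\ref{sec:links}. Section~\ref{sec:questions} poses two questions.

\section{Background}\label{sec:prelim}

\subsection{Braids}
The group $B_n$ acts on the left on the free group $F(x_1,\dots,x_n)$: the generator $\sigma_j$ sends $x_j$ to $x_jx_{j+1}x_j^{-1}$ and $x_{j+1}$ to $x_j$, and fixes the other $x_i$. Write $w_m=x_1\cdots x_m$. Every braid fixes $w_n$.

The braid $\sigma_1\cdots\sigma_{j-1}$ takes $x_j$ to $x_1$ and fixes the later generators. It follows that $\delta(x_j)=x_1x_{j+1}x_1^{-1}$ for $1\le j\le p$, where subscripts of $x$ are reduced mod $p$ into $\{1,\dots,p\}$. Thus $\delta$ is a cyclic shift followed by a conjugation, and iterating gives
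\begin{equation}\label{eq:delta}
\delta^q(x_j)=w_q\,x_{j+q}\,w_q^{-1}.
\end{equation}
The case $p=q=r$ describes $\theta_r$. Since $\theta_r$ fixes $w_r$, for every integer $s$ we have
\begin{equation}\label{eq:theta}
\theta_r^{\,s}(x_j)=w_r^{\,s}\,x_j\,w_r^{-s}\quad(j\le r),\qquad \theta_r^{\,s}(x_j)=x_j\quad(j>r).
\end{equation}

\subsection{Dilations and the colored Burau matrix}
Color the positions $1,\dots,n$ by indeterminates $t_1,\dots,t_n$, not necessarily distinct, in a field $\K$ of rational functions. We consider only braids whose strands join positions of equal color. For $a\in\K^n$, let $\rho_a$ be the homomorphism from $F(x_1,\dots,x_n)$ to the affine group of the line $\K$ given by
\[
\rho_a(x_j)\colon z\mapsto a_j+t_j(z-a_j).
\]
This map is the dilation with \emph{ratio} $t_j$ and \emph{center} $a_j$. All our Burau matrices come from one rule:
\begin{center}
\emph{conjugating a dilation by an affine map $h$\\ keeps its ratio and applies $h$ to its center.}
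\end{center}

A braid $\beta$ sends $x_j$ to a conjugate of a generator of the same color. Hence there is a unique vector $\B(\beta)a$ with
\[
\rho_a\circ\beta=\rho_{\B(\beta)a},
\]
and $\B(\beta_1\beta_2)=\B(\beta_2)\B(\beta_1)$. To identify $\B(\beta)$, let $\ab$ be the substitution $x_j\mapsto t_j$. Composition of affine maps is the product rule for Fox derivatives, so for every word $W$,
\[
\rho_a(W)(z)=\ab(W)\,z+\sum_j\ab\Bigl(\frac{\partial W}{\partial x_j}\Bigr)(1-t_j)\,a_j .
\]
Taking $W=\beta(x_i)$ shows that $\B(\beta)$ is the usual colored Burau matrix $J(\beta)=\bigl(\ab(\partial\beta(x_i)/\partial x_j)\bigr)$ conjugated by $\diag(1-t_j)$. Taking $W=w_m$ gives the linear forms
\[
\ell_m(a):=\rho_a(w_m)(0)=\sum_{j=1}^m t_1\cdots t_{j-1}(1-t_j)\,a_j\qquad(1\le m\le n).
\]
On $\one=(1,\dots,1)$ they take the values $\ell_m(\one)=1-t_1\cdots t_m$. Every $\rho_{\one}(W)$ fixes the point $1$, and $\beta$ fixes $w_n$, so
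\begin{equation}\label{eq:invariant}
\B(\beta)\one=\one,\qquad \ell_n\,\B(\beta)=\ell_n .
\end{equation}
Let $\B'(\beta)$ be $\B(\beta)$ without its first row and column, and let $\overline{\B}(\beta)$ be the map that $\B(\beta)$ induces on $\K^n/\K\one$.

\subsection{Alexander polynomials of closed braids}
Put $\tau_L=\Delta_L$ if the link $L$ has several components, and $\tau_L=\Delta_L(t)/(1-t)$ if it is a knot. The next lemma is the classical formula of Burau~\cite{Burau}; see~\cite[Theorem~3.11]{Birman}, and~\cite{MortonBraid} for several variables. We recall the argument to match it with our coordinates.

\begin{lemma}\label{lem:burau}
Let $\beta\in B_n$, and color each position by the variable of its component in $\hat\beta$. Then
\[
\tau_{\hat\beta}\doteq\frac{\det(I-\B'(\beta))}{1-t_1}=\frac{\det(I-\overline{\B}(\beta))}{1-t_1\cdots t_n}.
\]
\end{lemma}

\begin{proof}
By Artin's theorem~\cite[Theorem~2.2]{Birman}, the group of $\hat\beta$ has generators $x_j$ and relations $x_j=\beta(x_j)$. The first relation is redundant, as $\beta(w_n)=w_n$. For a deficiency-one presentation of a link group on meridians, the Alexander matrix with the column of $x_1$ removed has determinant $\doteq(1-t_1)\tau_L$~\cite{Torres,CrowellFox}. Here that determinant is a principal minor of $I-J(\beta)$, which diagonal conjugation does not change. This gives the first equality.

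By~\eqref{eq:invariant}, $\adj(I-\B(\beta))=\kappa\,\one\,\ell_n$ for a scalar $\kappa$. The first diagonal entry gives $\det(I-\B'(\beta))=\kappa(1-t_1)$. The trace $\kappa\,\ell_n(\one)$ is the product of the eigenvalues of $I-\B(\beta)$ with the zero belonging to $\one$ omitted, which is $\det(I-\overline{\B}(\beta))$.
\end{proof}

\section{The weighted shift}\label{sec:shift}

From now on $\K=\mathbb Q(\bu,v)$ and $t_j=u_{c(j)}$. The forms $\ell_r$ and $\ell_p$ are defined on $\K^p$, where $\ell_r(\one)=1-V$ and $\ell_p(\one)=1-U^{p'}$. We write $a\equiv b$ when $a-b\in\K\one$, that is, when the two tuples of points differ by a translation.

Let $D$ be the map that multiplies the first $r$ coordinates by $v$, and define $M$ by
\[
(Ma)_j=U^{q'}(Da)_{j+q}\qquad(\text{subscripts mod }p).
\]
By~\eqref{eq:delta}, the braid $\delta^q$ shifts the list of centers by $q$ places and applies to all of them one affine map, of ratio $\ab(w_q)=U^{q'}$. Therefore
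\begin{equation}\label{eq:shift}
\B(\delta^q)Da\equiv Ma\qquad(a\in\K^p).
\end{equation}

\begin{lemma}\label{lem:key}
Let $Y$ be a $p\times p$ matrix with $Ya\equiv Ma$ for all $a$, and let $f$ be a linear form with $f\circ(I-Y)=\ell_r$. Then
\[
f(\one)\det(I-Y)=\Phi(\bu,v).
\]
\end{lemma}

\begin{proof}
The weighted permutation matrix $M$ has one cycle for each component $L_c$. This cycle has length $p'$, and the product of its weights is $\mu_c$. So $\det(I-M)=\prod_c(1-\mu_c)\ne0$. Let $y=(I-M)^{-1}\one$. Substituting $y=\one+My$ into itself once around a cycle gives
\[
(1-\mu_c)\,y_{i+1}=\sum_{k=0}^{p'-1}U^{kq'}v^{N_i(k)}\qquad(0\le i<r,\ \ c=i\bmod g).
\]
The coefficient of $y_{i+1}$ in $\ell_r(y)$ is $G_i(1-u_c)$, so $\det(I-M)\,\ell_r(y)=\Phi(\bu,v)$.

The matrix $Z=(I-Y)(I-M)^{-1}$ satisfies $Za\equiv a$ for all $a$. It therefore preserves the line $\K\one$ and is the identity on the quotient, whence $Z\one=(\det Z)\one$. Applying $f$ gives $\ell_r(y)=f(\one)\det Z$. Multiply by $\det(I-M)$.
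\end{proof}

\section{The augmented link $T(p,q)\cup C$}\label{sec:aug}

Add a strand $0$ on the left, with generator $x_0$ and color $v$, and put
\[
\eta=(\sigma_0\sigma_1\cdots\sigma_{r-1})(\sigma_{r-1}\cdots\sigma_1\sigma_0).
\]
In $\eta$ the new strand travels once around strands $1,\dots,r$, with positive crossings. It has no other crossings in the closure of $\eta\delta^q$. Drawing its closing arc innermost and shrinking that arc shows that this closure is $T(p,q)\cup C$, with $\lk(L_c,C)=\lambda_c$.

For $1\le j\le r$, the right-hand factor of $\eta$ takes $x_j$ to $x_{j-1}$. The left-hand factor is the braid $\delta$ on strands $0,\dots,r$. Hence
\begin{equation}\label{eq:eta}
\eta(x_j)=x_0\,x_j\,x_0^{-1}\quad(1\le j\le r),\qquad \eta(x_j)=x_j\quad(j>r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The matrix $Y=\B'(\eta\delta^q)$ gives the new centers of $x_1,\dots,x_p$ when the center of $x_0$ starts at the origin. In that case $\rho_a(x_0)$ is multiplication by $v$, so by~\eqref{eq:eta} the braid $\eta$ acts on these $p$ centers as $D$. Since $\delta^q$ does not involve strand $0$, we get $Y=\B(\delta^q)D$. By~\eqref{eq:shift}, $Ya\equiv Ma$, and by~\eqref{eq:invariant},
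\[
\ell_p\circ(I-Y)=\ell_p\circ(I-D)=(1-v)\,\ell_r .
\]
Lemma~\ref{lem:burau}, and Lemma~\ref{lem:key} with $f=\ell_p/(1-v)$, now give
\[
\Delta_{T(p,q)\cup C}\doteq\frac{\det(I-Y)}{1-v}=\frac{\Phi(\bu,v)}{1-U^{p'}}.
\]
When $g=1$ we have $U^{p'}=u^p$ and $\Phi=(1-u)\sum_{k,i}u^{kq+i}v^{N_i(k)}$.
\end{proof}

\section{The Alexander polynomials of twisted torus links}\label{sec:links}

This time we place the origin at the center of $\rho_a(w_r)$. That is, we work on the hyperplane $H=\ker\ell_r$, which is a complement to $\K\one$ because $\ell_r(\one)=1-V\neq0$.

\begin{proof}[Proof of Theorems~\ref{thm:links} and~\ref{thm:knots}]
Let $P$ be the projection onto $H$ along $\one$. Lemma~\ref{lem:key} applies with $Y=PM$ and $f=\ell_r$, and gives
\[
(1-V)\det(I-PM)=\Phi(\bu,v).
\]
Both sides are polynomials in $v$ over $\mathbb Q(\bu)$, so we may set $v=V^s$, here and in~\eqref{eq:shift}.

The link $T(p,q;r,s)$ is the closure of $\beta=\theta_r^{\,s}\delta^q$. For $a\in H$ the map $\rho_a(w_r)$ is multiplication by $V$, so $\B(\theta_r^{\,s})a=Da$ by~\eqref{eq:theta}. By~\eqref{eq:shift},
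\[
\B(\beta)a\equiv Ma\equiv PMa\qquad(a\in H).
\]
Thus, under the isomorphism $H\cong\K^p/\K\one$, the map $\overline{\B}(\beta)$ is the restriction of $PM$ to $H$. The image of $PM$ lies in $H$, so $\det(I-\overline{\B}(\beta))=\det(I-PM)$. Lemma~\ref{lem:burau} gives
\[
\tau_{T(p,q;r,s)}\doteq\frac{\Phi(\bu,V^s)}{(1-U^{p'})(1-V)}.
\]
For $g\ge2$ this is Theorem~\ref{thm:links}. For $g=1$ we have $U^{p'}=t^p$, $V=t^r$, and $\Phi(t,t^{rs})=(1-t)\sum_{k,i}t^{kq+i+rsN_i(k)}$, so multiplying by $1-t$ gives Theorem~\ref{thm:knots}.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}
Twisted torus links are also defined for $\max(p,q)<r\le p+q$, and the knots in this range are treated in~\cite{AdnanPark2}. Does a weighted shift give a multivariable formula there?
\end{question}

\begin{question}
Adnan and Park~\cite{AdnanPark} also ask about $T$-links, in which several nested groups of strands receive fractional twists. Is there an analogue of Lemma~\ref{lem:key} that gives their Alexander polynomials in closed form?
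\end{question}

\end{document}
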